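\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\EBI}{\mathrm{EBI}}
\newcommand{\EI}{\mathrm{EI}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\LUA}{\mathrm{LUA}}
\newcommand{\Half}{\mathrm{Half}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\ML}{Martin-L\"of}
\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\pP}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Randomness and slow diagonalization]{Randomness, slow diagonalization, and effective immunity}
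\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mass problems that are $\Sigma^0_2$ in an oracle and become harder as the Turing degree of the oracle increases. \ML\ randomness, effective bi-immunity and shift-complexity give examples. We characterize the problems of this kind that are solved on a cone by random sets, and those that are solved on a cone by slow-growing $\DNR$ functions. When randomness does not suffice, every solution is high or computes a member of a deep $\Pi^0_1$ class from one explicit family.

Two sharp separations follow by related methods. For each $k\ge2$, there is a partition of $\omega$ into $k+1$ effectively immune sets that computes no partition into $k$ such sets. Every $\delta$-shift-complex sequence computes a slow-growing avoidance function when $\delta>1/2$, but not when $\delta<1/2$. This answers a question of Jananthan about deep classes.
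\end{abstract}

\maketitle

\section{Introduction}

A function $f$ is \emph{diagonally nonrecursive} ($\DNR$) if $f(e)\ne\varphi_e(e)$ whenever the latter is defined. Call a coloring $X\colon\omega\to k$ \emph{effectively immune} if there is a recursive $q$ such that $|W_e|\le q(e)$ whenever $X$ is constant on the r.e.\ set $W_e$. For $k=2$ these are the \emph{effectively bi-immune} ($\EBI$) sets. Like \ML\ randomness, both properties say that an object escapes effective attempts to describe it. The strength of such properties is often measured against two kinds of oracle: random sets, and $\DNR$ functions with a slowly growing bound.

Greenberg and Miller \cite{GM} proved that sufficiently slow $\DNR$ functions compute sets of effective Hausdorff dimension 1, but that no unbounded recursive bound is slow enough to guarantee a \ML\ random set. Beros, Khan and Kjos-Hanssen \cite{BKK} proved that none guarantees even an $\EBI$ set. By a theorem of Khan (see \cite{Jan}), slow $\DNR$ functions do compute shift-complex sequences. Liu \cite{Liu} has recently found the growth rates that encode dimension 1, and points out that for most classes the corresponding answer is unknown.

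On the side of randomness, Stephan \cite{Ste} showed that a \ML\ random set has PA degree only if it computes $\emptyset'$. Rumyantsev \cite{Rum} showed that almost no oracle computes a shift-complex sequence, and Khan \cite{Khan} that the random sets which do are again the complete ones. Bienvenu and Porter \cite{BP} traced these results to a property of $\Pi^0_1$ classes that they called \emph{depth}, and verified it for several natural examples. They also showed that a class can be out of reach of almost every oracle without being deep.

These results were obtained one class at a time. The classes have something in common, however: each has a version relative to an oracle, and only the degree of the oracle matters. As in the work around Martin's conjecture (see, for example, \cite{KiM}), we make this the hypothesis.

\begin{definition}\label{def:problem}
A \emph{problem} is a $\Sigma^0_2$ set $R\subseteq2^\omega\times2^\omega$ whose sections $R^Z=\{X:(Z,X)\in R\}$ are nonempty and satisfy $R^Z\subseteq R^W$ whenever $W\le_TZ$. A \emph{presentation} of $R$ is a uniformly $\Pi^0_1$ sequence $(R_c)_{c\in\omega}$ with union $R$. The problem is \emph{uniform} if, for some presentation and some recursive $u$, we have $R^Z_c\subseteq R^W_{u(c,e)}$ whenever $W=\Phi_e^Z$.
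\end{definition}

Our main results are two dichotomies that hold for every problem, uniform or not. The first is proved in Section~\ref{sec:random}. Either every \ML\ random set solves $R$ over every PA degree, or every solution is high or computes a member of a deep class. For uniform problems highness can be omitted, so the behavior found by Stephan is the only alternative to solvability by randomness. The deep classes needed form one simple family.

The second dichotomy, in Section~\ref{sec:dnr}, says that slow $\DNR$ functions solve $R$ on a cone exactly when $R$ is \emph{linked}. This is a combinatorial condition on which finite sets of oracles have a common solution. The main theorem of \cite{BKK} thereby becomes a consequence of Ramsey theory, and we obtain it in a stronger form that concerns only arithmetic progressions.

The last two sections compare particular problems by the same kind of reasoning. Jockusch \cite{Joc} showed that the degrees of $k$-valued $\DNR$ functions do not depend on $k\ge2$. In Section~\ref{sec:colors} we show that for effectively immune colorings, each additional color gives a strictly weaker notion. In Section~\ref{sec:shift} we find the exact exponent of the avoidance functions computed by $\delta$-shift-complex sequences. It follows that a member of a deep class need not compute a slow-growing avoidance function, which was left open by Jananthan \cite{Jan}.

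\section{Problems and presentations}

We refer to \cite{DH} for standard facts about randomness and highness. An \emph{order function} is recursive, nondecreasing, unbounded and at least $2$, and $f$ is \emph{$h$-bounded} if $f(n)<h(n)$ for all $n$. Plain and prefix-free complexity are written $C$ and $K$. We allow solutions to lie in any recursively bounded product space, identified with $2^\omega$.

For each problem we fix a presentation, witnessing uniformity if the problem is uniform. We also fix a recursive relation on strings, ``$\zeta$ \emph{$c$-rejects} $x$'', which is preserved when $\zeta$ and $x$ are extended, and such that $X\notin R_c^Z$ if and only if some $Z\upto s$ $c$-rejects $X\upto s$.

Four examples will be used. In each we describe $R_c^Z$.
\begin{itemize}
\item $\EI(k,g)$, for $k\ge2$ and an order function $g(n)\le n+2$: the colorings $X\colon\omega\to k$ with $K^Z(F)\ge g(|F|)-c$ for all finite monochromatic $F$.
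\item $\SC(\delta)$, for rational $0<\delta<1$: the binary sequences all of whose subwords $w$ satisfy $K^Z(w)\ge\delta|w|-c$. The members of $\SC(\delta)^\emptyset$ are called \emph{$\delta$-shift-complex}.
\item $\Half(\ell)$, for a recursive $\ell(m)>m$: the sequences $(A_m)_{m\in\omega}$ in which $A_m$ consists of at least half of the strings of length $\ell(m)$, and $C^Z(x)\ge m-c$ for all $x\in A_m$.
\item $\LUA(p)$, for an order function $p$. Let $\theta^Z(2^e(2i+1))\simeq\Phi^Z_e(i)$. Here $c$ codes a pair $(a,b)$ with $a\ge1$, and $R_c^Z$ consists of the $p$-bounded $f$ such that $f(an+b)\ne\theta^Z(n)$ whenever the latter is defined.
\end{itemize}
The first three are uniform because complexity relative to $Z$ exceeds complexity relative to $\Phi_e^Z$ by at most a constant computable from $e$. The last is uniform because $\theta^{\Phi_e^Z}$ occurs in $\theta^Z$ along an arithmetic progression computable from $e$. The class $\LUA(p)^\emptyset$ of \emph{linearly universal avoidance} functions is Simpson's version of $p$-bounded $\DNR$ that does not depend on a numbering \cite{Sim,Jan}. Every $Z$-random set lies in $\EI(k,g)^Z$, and $\SC(\delta)^Z$ is nonempty by Lemma~\ref{lem:words} below.

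\begin{lemma}\label{lem:ei}
A $k$-coloring is effectively immune if and only if it lies in some $\EI(k,g)^\emptyset$.
\end{lemma}
\begin{proof}
Given a witness $q$, apply it to r.e.\ indices for the sets output by programs of length at most $n$. This gives an increasing recursive $r$ such that $|F|\le r(n)$ for every monochromatic $F$ with $K(F)\le n$. Take $g(m)=2+\min\{n:r(n)\ge m\}$.

Conversely, given $g$, let $q(e)$ be least with $g(q(e))>e$. If a monochromatic $W_e$ has at least $q(e)$ elements, the first $q(e)$ enumerated form a set $F$ with $e-O(1)\le K(F)\le2\log e+O(1)$. So only finitely many $e$ are exceptional. By padding, none of them indexes an infinite set, and a finite change to $q$ gives a witness.
\end{proof}

The next lemma is well known. The proof is Miller's \cite{Mil}.

\begin{lemma}\label{lem:words}
For each rational $0<\beta<1$ there is an $n_0$ with the following property. If a set $F$ of binary words has at most $2^{\beta n}$ words of each length $n$, and none shorter than $n_0$, then $F$ computes a sequence with no subword in $F$.
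\end{lemma}
\begin{proof}
Take a rational $\lambda\in(1/2,2^{-\beta})$. For large $n_0$ we have $\sum_{w\in F}\lambda^{|w|}<2\lambda-1$. Let $\pi(x)$ be the sum of $\lambda^{|v|}$ over the pairs $(u,v)$ such that $u$ is a nonempty suffix of $x$ and $uv\in F$. This is an $F$-computable real, and $\pi(x0)+\pi(x1)<(\pi(x)+2\lambda-1)/\lambda$. Starting from the empty string, we can therefore keep $\pi<1$, and then no member of $F$ is ever completed.
\end{proof}

A \ML\ random set remains random relative to some member of any nonempty $\Pi^0_1$ class (see \cite{DH}). Higuchi, Hudelson, Simpson and Yokoyama \cite{HHSY} showed that some notions of partial randomness are preserved in this way and others are not. It turns out that all failures lie above $\emptyset'$. The device used in the proof goes back to Martin \cite{Mar}.

\begin{theorem}\label{thm:basis}
Let $R$ be uniform, and let $X\in R^\emptyset$ with $X\not\ge_T\emptyset'$. Every nonempty $\Pi^0_1$ class in $2^\omega$ has a member $Z$ with $X\in R^Z$.
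\end{theorem}
\begin{proof}
Let $X\in R_c^\emptyset$, and suppose that $X\notin R^Z$ for every path $Z$ through an infinite recursive tree $T$. Let $\varphi_{e(y)}$ wait for a stage $t$ at which $y$ enters $\emptyset'$, and then output a node of $T$ of length $t$ followed by zeros. Put $d=u(c,e(y))$. By compactness, $X$ can find an $s$ such that every node of $T$ of length $s$ $d$-rejects $X\upto s$. If $y$ entered $\emptyset'$ at a stage $t\ge s$, we would have $X\notin R_d^{\varphi_{e(y)}}$, contrary to uniformity. So $X$ computes $\emptyset'$.
\end{proof}

\section{Problems solved by randomness}\label{sec:random}

\begin{definition}
A problem $R$ is \emph{probabilistic} if there is a Borel probability measure $\mu$ such that $\mu(R^Z)>0$ for all $Z$.
\end{definition}

\begin{theorem}\label{thm:random}
Let $R$ be a problem.
\begin{enumerate}
\item If $R$ is probabilistic, $Z$ has PA degree, and $Y$ is \ML\ random relative to $Z$, then $Y\oplus Z$ computes a member of $R^Z$.
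\item If $R$ is not probabilistic, there is a recursive $\ell$ such that for all $Z$ and all $X\in R^Z$, either $(X\oplus Z)'\ge_TZ''$ or $X\oplus Z$ computes a member of $\Half(\ell)^Z$. If $R$ is uniform, the latter always holds.
\end{enumerate}
\end{theorem}

Some assumption on $Z$ is needed in (1), since $R^Z$ may be a fixed $\Pi^0_1$ class.

Let $\mathbf M$ be the universal left-r.e.\ continuous semimeasure. A $\Pi^0_1$ class is \emph{deep} if the total $\mathbf M$-weight of the length $n$ initial segments of its members tends to $0$ at a recursive rate. Almost no oracle computes a member of a deep class. In fact, a \ML\ random set that computes one also computes $\emptyset'$ \cite{BP,FN}. We check below that the classes $\Half(\ell)^\emptyset_c$ are deep. Thus the problems $\Half(\ell)$ are the weakest uniform problems that randomness does not solve. Since $\emptyset'$ computes a member of every nonempty $\Pi^0_1$ class, we also obtain:

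\begin{corollary}
If $R$ is uniform and not probabilistic, then a \ML\ random set computes a member of $R^\emptyset$ if and only if it computes $\emptyset'$.
\end{corollary}

Every $\EBI$ set computes a recursively bounded $\DNR$ function (see \cite{BKK}, where this is also credited to Jain and Patey). The proof of Theorem~\ref{thm:random} shows that this too is a general fact.

\begin{theorem}\label{thm:bottom}
Let $R$ be a problem with $\bigcap_ZR^Z=\emptyset$. Every member of $R^\emptyset$ is high or computes a recursively bounded $\DNR$ function. If $R$ is uniform, the latter always holds.
\end{theorem}

\subsection{Depth}

The following argument is of the kind used in \cite{BP} for sets of incompressible strings. It relativizes to any oracle.

\begin{lemma}\label{lem:deep}
Each class $\Half(\ell)^\emptyset_c$ is deep.
\end{lemma}
\begin{proof}
Code $(A_m)$ by concatenating characteristic vectors. Fix $m$, and consider the strings that code sequences $A_0,\dots,A_m$ in which $A_m$ has density at least $1/2$. They all have the same length, so their total weight is at most $1$. Whenever those not yet discarded are seen to have weight greater than $2^{-m/2}$, averaging gives an $x$ of length $\ell(m)$ that belongs to $A_m$ for at least half of this weight. Select $x$, and discard the strings with $x\in A_m$.

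At most $2^{m/2+1}$ selections are made, so each selected $x$ has $C(x)\le m/2+O(\log m)$. For large $m$, no initial segment of a member of the class is discarded. These initial segments therefore have total weight at most $2^{-m/2}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:random} and \ref{thm:bottom}}

Replacing $R_c$ by $R_0\cup\dots\cup R_c$, we assume in this subsection that the presentation is increasing. This preserves uniformity.

\medskip\noindent\emph{Case 1: There are $\sigma$, $c$, a rational $\varepsilon>0$ and a probability measure $\mu$ with $\mu(R_c^Z)\ge\varepsilon$ for all $Z\succ\sigma$.}
Since $R^Z=R^{\sigma Z}$, the problem is probabilistic. The condition on $\mu$ says that for each $\tau\succeq\sigma$, the strings of length $|\tau|$ not $c$-rejected by $\tau$ have measure at least $\varepsilon$. This defines an effectively closed subset of the effectively compact space of probability measures. Hence any $Z$ of PA degree computes such a $\mu$.

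Assign to the strings $x$ nested subintervals of $[0,1]$ of lengths $\mu[x]$, and map a real to the sequence of those $x$ whose intervals contain it in their interior. This $Z$-computable map sends Lebesgue measure to $\mu$, and is defined at every real not computable from $Z$. The reals that produce no string $c$-rejected by an initial segment of $\sigma Z$ form a $\Pi^0_1(Z)$ class of measure at least $\varepsilon$. By Ku\v cera's theorem, it contains a tail of every $Z$-random $Y$. The image of that tail lies in $R_c^{\sigma Z}\subseteq R^Z$.

\medskip\noindent\emph{Case 2: Otherwise.}
We begin by passing to a dual statement. A similar duality underlies Solecki's theorem on filters that fail Fatou's lemma \cite{Sol}.

\begin{claim}\label{clm:minimax}
Given $\sigma$, $d$ and a rational $\varepsilon>0$, for all large $s$ and $r$ there is a list $(\tau_a)_{a\in\{0,1\}^r}$ of extensions of $\sigma$ of length $s$ such that, for every $x\in\{0,1\}^s$, fewer than $\varepsilon2^r$ entries fail to $d$-reject $x$.
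\end{claim}
\begin{proof}
Consider the zero-sum game in which the first player chooses $x\in\{0,1\}^s$, the second simultaneously chooses $\tau\succeq\sigma$ of length $s$, and the first wins if $\tau$ does not $d$-reject $x$. Suppose its value is at least $\varepsilon$ for every $s\ge|\sigma|$. Extend the first player's optimal strategies to measures $\mu_s$ on $2^\omega$, and let $\mu$ be a weak limit point. For $Z\succ\sigma$ and $s\ge t$, the clopen set of $X$ such that $Z\upto t$ does not $d$-reject $X\upto t$ has $\mu_s$-measure at least $\varepsilon$. It follows that $\mu(R_d^Z)\ge\varepsilon$, and we are in Case 1.

So the value is less than $\varepsilon$ for some $s$. By the minimax theorem, the second player has a mixed strategy witnessing this, and we may take its probabilities to be dyadic. This is the required list. Extending and repeating its entries increases $s$ and $r$.
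\end{proof}

We now define recursive sequences, starting with $s_0=0$. Given $s_n$ and a number $d_n\ge n$ specified below, search for $s_{n+1}>s_n$, for $r_n\ge n+2$, and for lists $(\tau_{\sigma,a})_{a\in\{0,1\}^{r_n}}$ of strings of length $s_{n+1}$, one list for each $\sigma$ of length $s_n$, that satisfy the claim with $d=d_n$ and $\varepsilon=2^{-s_n-n-2}$. Given $X\in R^Z$, let
\[
S_n=\{a\in\{0,1\}^{r_n}:\text{some $\tau_{\sigma,a}$ with $|\sigma|=s_n$ does not $d_n$-reject }X\upto s_{n+1}\}.
\]
These sets are uniformly computable from $X$, and $S_n$ has density at most $2^{-n-2}$.

Let $U$ be the oracle machine that defines $C$, and list the programs $\pi_0,\pi_1,\dots$ in order of length. If $U^Z(\pi_n)$ converges, let $a_n$ be the first $r_n$ bits of $U^Z(\pi_n)0^\omega$.

\begin{claim}\label{clm:trace}
The $d_n$ can be chosen, independently of $X$ and $Z$, so that the following holds. If $R$ is uniform or $(X\oplus Z)'\not\ge_TZ''$, then $a_n\in S_n$ for almost all $n$ for which $a_n$ is defined.
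\end{claim}
\begin{proof}
Suppose $R$ is uniform. Let $\Phi_{e(n)}^Z$ wait for $a_n$ and then output $\tau_{\sigma,a_n}0^\omega$, where $\sigma=0^{s_n}$. By the recursion theorem, the construction may use $e(n)$. Put $d_n=\max(n,u(n,e(n)))$. For almost all $n$ we have $X\in R_n^Z$. If $a_n$ is defined, then $X\in R_{d_n}^W$ for $W=\Phi_{e(n)}^Z$, and so $a_n\in S_n$.

If $R$ is not uniform, put $d_n=n$. Any total $Z$-recursive sequence $a'_n\in\{0,1\}^{r_n}$ determines a $W\le_TZ$ by $W\upto s_{n+1}=\tau_{W\upto s_n,a'_n}$. Since $X\in R^W$, we have $a'_n\in S_n$ for almost all $n$.

Now suppose that infinitely many $a_m$ are defined and outside $S_m$. Let $t(n)$ be the first stage at which such an $a_m$ with $m\ge n$ appears. Then $t\le_TX\oplus Z$. By Martin's characterization of highness, there is an increasing $Z$-recursive $b$ with $b(n)\ge t(n)$ infinitely often. Let $a'_m=a_m$ if $a_m$ appears by stage $b(m)$, and let $a'_m=0^{r_m}$ otherwise. Then $a'_m\notin S_m$ infinitely often, a contradiction.
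\end{proof}

Under the hypothesis of the claim, replace the finitely many exceptional $S_n$ by $\{a_n\}$. Let $\ell(m)=\max_{n<2^m}r_n$, and
\[
A_m=\{x\in\{0,1\}^{\ell(m)}:x\upto r_n\notin S_n\text{ for all }n<2^m\}.
\]
The density of $A_m$ is at least $1-\sum_n2^{-n-2}=1/2$. If $|x|=\ell(m)$ and $C^Z(x)<m$, then $x=U^Z(\pi_n)$ for some $n<2^m$, so $x\upto r_n=a_n\in S_n$ and $x\notin A_m$. Thus $(A_m)\in\Half(\ell)^Z$.

It remains to see that $R$ is not probabilistic in Case 2. If $\mu(R^Z)>0$ for some $Z$ that computes $\mu$, then $Y\oplus Z$ computes a member of $R^Z$ for a set of $Y$ of positive Lebesgue measure. But for almost all $Y$ we have $(Y\oplus Z)'\equiv_TY\oplus Z'\not\ge_TZ''$, and by Lemma~\ref{lem:deep}, $Y\oplus Z$ computes no member of $\Half(\ell)^Z$. This proves Theorem~\ref{thm:random}.

\medskip
For Theorem~\ref{thm:bottom}, note that $\bigcap_{Z\succ\sigma}R_d^Z=\emptyset$ for all $\sigma$ and $d$. By compactness we can choose $s_{n+1}$ so that, for each $\sigma$ of length $s_n$, every $x$ of length $s_{n+1}$ is $d_n$-rejected by some extension of $\sigma$ of length $s_{n+1}$. Let $a$ now range over a numbering of all the maps $\sigma\mapsto\tau_{\sigma,a}$ that choose an extension of length $s_{n+1}$ for each $\sigma$. Then $X$ computes a number $f(n)$ in this finite range with $f(n)\notin S_n$. Let $a_n=\varphi_n(n)$ when this is defined and in the range. The proof of Claim~\ref{clm:trace} applies unchanged, and shows that a finite variant of $f$ is $\DNR$.\qed

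\section{Problems solved by slow-growing DNR functions}\label{sec:dnr}

\begin{definition}\label{def:linked}
A problem $R$ is \emph{linked} if there are $\sigma$, $c$, and finite partitions $\cP_0,\cP_1,\dots$ of the cylinder $[\sigma]$, each refining the previous one, such that
\[
\bigcap_{Z\in\cZ}R_c^Z\ne\emptyset
\]
for every finite $\cZ\subseteq[\sigma]$ that meets at most $n+1$ cells of $\cP_n$ for all $n$.
\end{definition}

The cells are arbitrary nonempty sets of oracles. No effectiveness is required.

\begin{theorem}\label{thm:dnr}
Let $R$ be a problem.
\begin{enumerate}
\item If $R$ is linked, then for every $Z$ in some Turing cone there is a $Z$-recursive order function $h$ such that $f\oplus Z$ computes a member of $R^Z$ whenever $f$ is $h$-bounded and $\DNR$ relative to $Z$.
\item If $R$ is not linked, then for every $Z$ and every $Z$-recursive order function $h$ there is an $h$-bounded $f$, $\DNR$ relative to $Z$, such that $f\oplus Z$ computes no member of $R^Z$.
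\item Given countably many uniform problems that are not linked, an order function $h$ and an oracle $A$, there is an $h$-bounded function, $\DNR$ relative to $A$, that computes no member of $R^\emptyset$ for any of these problems $R$.
\end{enumerate}
\end{theorem}

For example, $\SC(\delta)$ is linked. Let $\cP_n$ classify $Z$ by the set of words $w$ of length at most $n$ with $K^Z(w)<\delta|w|-c$. A set $\cZ$ as in the definition forbids at most $(n+1)2^{\delta n-c+1}$ words of length $n$, so Lemma~\ref{lem:words} applies when $c$ is large. In the other direction we have the following, which by Lemma~\ref{lem:ei} contains the main theorem of \cite{BKK}.

\begin{corollary}\label{cor:ap}
For each order function $h$ and oracle $A$, there is an $h$-bounded $f$, $\DNR$ relative to $A$, with the following property. For no finite coloring $X\le_Tf$ and order function $g$ do we have $K(F)\ge g(|F|)-O(1)$ for all finite monochromatic arithmetic progressions $F$.
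\end{corollary}
\begin{proof}
We may assume $g(n)\le n+2$. Let $R$ be defined like $\EI(k,g)$, with $F$ restricted to progressions. This problem is uniform, so it suffices to show that it is not linked. Suppose it is, via $\sigma$, $c$ and $(\cP_n)$. Then for every $N$, any $N$ oracles in one cell of $\cP_N$ have a common solution in $R_c$.

For a finite set $F$ with canonical index $i$, let $Z_F=\sigma1^i0^\omega$. As $K^{Z_F}(F)$ is bounded, there is an $m\ge2$ such that no member of $R_c^{Z_F}$ is constant on $F$ when $F$ is a progression of length $m$.

By the Hales--Jewett theorem, there is a $D$ such that every $k$-coloring of $\{0,\dots,m-1\}^D$ has a monochromatic combinatorial line. Let $N$ be the number of lines in this cube. By the Graham--Rothschild theorem \cite{GR}, there is an $L$ such that for every coloring of the \emph{lines} of $\{0,\dots,m-1\}^L$ with $|\cP_N|$ colors, some $D$-dimensional combinatorial subspace has all its lines of one color. Read points as numbers in base $m$, so that lines become progressions, and color a line $F$ by the cell of $Z_F$. A common solution for the $N$ lines of the resulting subspace is a $k$-coloring in which none of them is monochromatic. This contradicts the choice of $D$.
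\end{proof}

\subsection{Partitions and bushy trees}

\begin{lemma}\label{lem:rate}
Let $g,g'\ge1$ be nondecreasing and unbounded, with $g'(0)=1$. If Definition~\ref{def:linked} can be satisfied with $g(n)$ in place of $n+1$, then it can be satisfied with $g'(n)$.
\end{lemma}
\begin{proof}
Choose increasing $n_j$ with $g(n_j)\ge g'(j+1)$, and let $\cP'_j=\cP_{n_j}$. Suppose $\cZ$ meets at most $g'(j)$ cells of each $\cP'_j$. It meets at most one cell of $\cP_n$ for $n\le n_0$, and at most $g'(j+1)\le g(n)$ cells for $n_j<n\le n_{j+1}$.
\end{proof}

We work with $h$-bounded strings. A finite tree with root $\rho$ is \emph{$k$-bushy} if every node other than a leaf has at least $k$ immediate extensions in it. A set $B$ is \emph{$k$-big above $\rho$} if it contains the leaves of such a tree, and \emph{$k$-small above $\rho$} otherwise. We use two standard facts \cite{GM,KM}.

\begin{lemma}\label{lem:bushy}
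A union of $r$ sets that are $k$-small above $\rho$ is $rk$-small above $\rho$. A set that is $k$-small above $\rho$ is $k$-big above fewer than $k$ immediate extensions of $\rho$.
\end{lemma}

In particular, if $B$ is $k$-small above $\rho$, then it is $k$-small above some leaf of any finite $k$-bushy tree with root $\rho$. If also $k\le h(|\rho|)$, then $B$ is $k$-small above arbitrarily long extensions of $\rho$.

\subsection{Proof of Theorem~\ref{thm:dnr}(1)}

By Lemma~\ref{lem:rate}, we may use the bound $4^n$ in Definition~\ref{def:linked}. Let $x$ be a binary string of length $n$, and let $L\subseteq\cP_n$. Call $(x,L)$ \emph{safe} if every finite $\cZ\subseteq\bigcup L$ that meets at most $4^i/2^n$ cells of $\cP_i$ for all $i>n$ has a common solution in $R_c$ extending $x$. The empty string together with any single cell of $\cP_0$ is safe.

If $(x,L)$ is safe, there is a bit $b$ such that every finite $\cZ\subseteq\bigcup L$ obeying the bounds $4^i/2^{n+1}$ for $i>n$ has a common solution extending $xb$. Otherwise, the union of the two counterexamples would violate safety. For this $b$, the pair $(xb,L')$ is safe for \emph{every} set $L'$ of at most $2^{n+1}$ cells of $\cP_{n+1}$ contained in $\bigcup L$.

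Fix an oracle that codes the finitely branching tree of cells, the map $(x,L)\mapsto b$, and which cells meet which cylinders. Let $Z$ compute this oracle. Call a cell \emph{live} if $\sigma Z$ lies in its closure. The cells that are not live can be enumerated by $Z$, one at a time, and every live cell of $\cP_n$ contains a live cell of $\cP_{n+1}$.

For a list $V=(v_0,\dots,v_{r-1})$ of distinct cells of $\cP_{n+1}$, let $e(V)$ index the $Z$-computation that waits until all but one of them have been enumerated, and outputs the position of the remaining one. There are finitely many such $V$ for each $n$, so some $Z$-recursive order function $h$ satisfies $h(e(V))\le2^{n+1}$ for all $n$ and $V$.

Let $f$ be $h$-bounded and $\DNR$ relative to $Z$. If $V$ has more than $2^{n+1}$ entries and one is live, then deleting the entry in position $f(e(V))$ leaves a live one. (Eliminations of this kind appear in \cite{CH,GM}.) Starting with a live cell of $\cP_0$, the oracle $f\oplus Z$ can thus compute safe pairs $(x_n,L_n)$ with $x_n\prec x_{n+1}$ and a live cell in each $L_n$. At each step it appends $b$, lists the subcells of $L_n$, and deletes entries until at most $2^{n+1}$ remain.

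By safety, $R_c^W$ meets $[x_n]$ for oracles $W$ arbitrarily close to $\sigma Z$. Since $R_c$ is closed, $\bigcup_nx_n\in R_c^{\sigma Z}\subseteq R^Z$.\qed

\subsection{Proof of Theorem~\ref{thm:dnr}(2) and (3)}

We prove (2) for $Z=\emptyset$, as the argument relativizes. We use the forcing of \cite{KM,BKK}. A condition is a pair $(\tau,B)$, where $B$ is closed under extensions and is $h(|\tau|)$-small above $\tau$. Conditions are extended by lengthening $\tau$ and enlarging $B$. The union $f$ of the stems has no initial segment in any $B$. We start with the empty stem and the $2$-small set of strings that violate $\DNR$ (relative to $A$, in part (3)).

Fix a problem $R$ that is not linked and a functional $\Gamma$, and let $D_m=\{\nu:|\Gamma^\nu|\ge m\}$. If $B\cup D_m$ is $h(|\rho|)$-small above some $\rho\succeq\tau$, then $(\rho,B\cup D_m)$ makes $\Gamma^f$ partial. So assume that
\begin{equation}\label{eq:total}
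B\cup D_m\text{ is $h(|\rho|)$-big above $\rho$, for all $m$ and all $\rho\succeq\tau$.}
\end{equation}
Write $k_\rho=\lfloor h(|\rho|)/2\rfloor$. For a finite or infinite $W$, let $\Fail(W,d)$ be the set of $\nu$ such that some initial segment of $W$ $d$-rejects $\Gamma^\nu$.

\begin{claim}\label{clm:fail}
Let $\rho\succeq\tau$, and let $B$ be $k_\rho$-small above $\rho$. For all $\sigma$ and $d$, there is a string $\zeta\succ\sigma$ such that $\Fail(\zeta,d)$ is $k_\rho$-big above $\rho$.
\end{claim}
\begin{proof}
Suppose not, and put $k=k_\rho$. Bigness has a finite witness, so $\Fail(W,d)$ is $k$-small above $\rho$ for every $W\in[\sigma]$. Let $\cP_n$ classify $W$ by the set of strings of length at most $|\rho|+n+1$ above which $\Fail(W,d)$ is $k$-big. Let $g(n)=\lfloor h(|\rho|+n)/k\rfloor-1\ge1$, and let $\cZ$ be a finite set meeting at most $g(n)$ cells of each $\cP_n$.

Extend $\rho$ one entry at a time, keeping $B$ and each $\Fail(W,d)$ with $W\in\cZ$ $k$-small. This is possible because at length $|\rho|+n$, at most $(g(n)+1)(k-1)<h(|\rho|+n)$ immediate extensions are excluded. We eventually reach a $\nu$ with $h(|\nu|)\ge(|\cZ|+1)k$. Then
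\[
B'=B\cup\bigcup_{W\in\cZ}\Fail(W,d)
\]
is $h(|\nu|)$-small above $\nu$. By \eqref{eq:total}, no $D_m$ is contained in $B'$. So there are arbitrarily long strings that no initial segment of any $W\in\cZ$ $d$-rejects, and K\"onig's lemma gives a member of $\bigcap_{W\in\cZ}R_d^W$. By Lemma~\ref{lem:rate}, $R$ is linked, a contradiction.
\end{proof}

For (3), fix $c$. Since $h$ is unbounded, there is a $\rho\succeq\tau$ above which $B$ is $k_\rho$-small. Using the recursion theorem, let $\varphi_e$ search for a $\zeta$ such that $\Fail(\zeta,u(c,e))$ is $k_\rho$-big above $\rho$, and output $\zeta0^\omega$. The search succeeds by the claim. Take a leaf $\nu$ of the witnessing tree above which $B$ is $k_\rho$-small. Then $(\nu,B)$ forces $\Gamma^f\notin R_{u(c,e)}^{\varphi_e}$, and hence $\Gamma^f\notin R_c^\emptyset$. There are countably many triples $(R,\Gamma,c)$, so (3) follows.

For (2), use only conditions in which $B$ is r.e. Given $(\tau,B)$ satisfying \eqref{eq:total}, we build a recursive $W$ by finite extensions. For each pair $(\rho,d)$ with $\rho\succeq\tau$ in turn, search for a proper extension $\zeta$ of the current string such that $B\cup\Fail(\zeta,d)$ is $k_\rho$-big above $\rho$. This is an r.e.\ property of $\zeta$. The search succeeds trivially if $B$ is $k_\rho$-big above $\rho$, and by the claim otherwise.

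Now fix $d$ and an extension $(\rho,B')$ of $(\tau,B)$. Lengthen $\rho$ so that $B'$ is $k_\rho$-small above it. There is then a $\nu\succeq\rho$ in $B\cup\Fail(W,d)$ above which $B'$ is $k_\rho$-small. As $B\subseteq B'$, we have $\nu\notin B$, so $(\nu,B')$ forces $\Gamma^f\notin R_d^W$. Meeting these dense requirements for all $d$ gives $\Gamma^f\notin R^W=R^\emptyset$. We interleave this process over all $\Gamma$.\qed

\section{A hierarchy between EI and EBI}\label{sec:colors}

For ordinary immunity the number of colors does not matter. Given a finite coloring with immune classes, restrict it to an infinite recursive set on which it takes as few colors as possible. Each remaining class is then bi-immune within that set. For effective immunity there is no such reduction.

\begin{theorem}\label{thm:colors}
For every $k\ge2$, there is an effectively immune $(k+1)$-coloring that computes no effectively immune $k$-coloring. It can be taken to be effectively immune relative to any given oracle, with a recursive witness.
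\end{theorem}

All classes of such a coloring are infinite, since otherwise a finite change would remove a color.

\begin{corollary}
There is a partition of $\omega$ into three effectively immune sets that computes no $\EBI$ set.
\end{corollary}

\subsection{A forcing lemma}

We first isolate the idea behind Claim~\ref{clm:fail}. Related arguments, in which finitely many counterexamples are combined to force divergence, occur in \cite{Liu15,GMN}. Let $\pP$ be a family of nonempty closed subsets of a recursively bounded product space. Assume it is closed under nonempty intersections, both with its own members and with cylinders. Call $\cT\subseteq\pP$ \emph{effectively compact} if the trees without dead ends that represent its members form a $\Pi^0_1$ class.

\begin{lemma}\label{lem:forcing}
Suppose that each of countably many uniform problems $R$ has the following property. For every $P\in\pP$, there are an effectively compact $\cT\subseteq\pP$ and a $P'\in\cT$ with $P'\subseteq P$, such that for every $d$ and every map $Z\mapsto T_Z\in\cT$, some finite set $\cZ$ of oracles satisfies
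\[
P'\cap\bigcap_{Z\in\cZ}T_Z\ne\emptyset\qquad\text{and}\qquad\bigcap_{Z\in\cZ}R_d^Z=\emptyset.
\]
Then every $P\in\pP$ has an element that computes no member of any of the $R^\emptyset$.
\end{lemma}
\begin{proof}
By compactness it suffices, given $P$, $R$, $\Gamma$ and $c$, to find a subset of $P$ in $\pP$ on which $\Gamma^X\notin R_c^\emptyset$. Take $\cT$ and $P'$ as above. We define $\varphi_e$ by the recursion theorem. Let $d=u(c,e)$, and let $U_\zeta$ be the open set of $X$ such that $\zeta$ $d$-rejects an initial segment of $\Gamma^X$. Let $\varphi_e$ search for a $\zeta$ such that every $T\in\cT$ meets $U_\zeta$, and output $\zeta0^\omega$. This property of $\zeta$ is r.e., by effective compactness. If the search succeeds, intersect $P'$ with a cylinder inside $U_\zeta$ that meets it.

Otherwise, compactness of $\cT$ gives for each $Z$ a $T_Z\in\cT$ that misses every $U_{Z\upto s}$. Take $\cZ$ as in the hypothesis. For $X\in P'\cap\bigcap_{Z\in\cZ}T_Z$, a total $\Gamma^X$ would lie in $\bigcap_{Z\in\cZ}R_d^Z$. So $\Gamma^X$ is partial.
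\end{proof}

\subsection{A combinatorial lemma}

Fix $k\ge2$. A coloring is \emph{proper} for a family of sets, called edges, if it is constant on none of them. A finite hypergraph $H$ is \emph{light} if $(k+1)\sum_{E\in H}2^{-|E|/3}<1$.

\begin{lemma}\label{lem:ramsey}
From $m\ge1$ and $r$ one can compute the least $N=N(m,r)$ with the following property. Suppose that a light hypergraph $H_F$ with at most $r$ vertices is assigned to each $m$-element set $F\subseteq\{0,\dots,N-1\}$, the vertex sets overlapping arbitrarily. Then there is a $(k+1)$-coloring $y$ of all the vertices such that
\[
\{F:y\text{ is proper for }H_F\}
\]
has no proper $k$-coloring.
\end{lemma}
\begin{proof}
For each $N$ there are finitely many assignments up to renaming of vertices, so the property is decidable. By K\"onig's lemma and the compactness of $k$-colorability, it suffices to prove the statement with $F$ ranging over the $m$-element subsets of $\omega$. We may pass to infinite subsets of $\omega$ freely.

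By Ramsey's theorem, assume that the vertices of $H_F$ are listed without repetition as $v_1(F),\dots,v_{r'}(F)$, and that the edges correspond to the same sets of subscripts for all $F$. For $I\subseteq\{1,\dots,m\}$, let $F_I$ consist of the elements of $F$ in the positions $I$. By the Erd\H os--Rado canonical theorem \cite{ER}, we may assume that
\[
v_j(F)=\kappa_j(F_{I_j}),
\]
where $\kappa_j$ is an injection on the sets of size $|I_j|$. Call $|I_j|$ its arity.

We may also assume that any two of these maps are equal or have disjoint ranges. To see this, use Ramsey's theorem to make the truth of $\kappa(A)=\kappa'(B)$ depend only on the order pattern of $(A,B)$, and then keep every second point. If this equation held with $A\ne B$, we could move a point of the symmetric difference to its discarded neighbor, contradicting injectivity. If it holds with $A=B$, then $\kappa=\kappa'$.

Divide the subscripts into three kinds: arity $0$, arity $1$, and larger arity. Shrink each edge to a subset of a single kind, keeping at least a third of it. Now
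\begin{equation}\label{eq:light}
(k+1)\sum_E2^{-|E|}<1.
\end{equation}
A random choice therefore gives a proper $2$-coloring $\chi$ of the subscripts. Let $y$ agree with $\chi$ on the vertices of arity $0$.

Let $D$ be the number of distinct maps $\kappa$ of arity $1$. The \emph{type} of $n$ is the tuple of their colors $y(\kappa(\{n\}))$, an element of $(k+1)^D$. A \emph{task} consists of a type $t$, a finite set $G$, and a color $\eta(\kappa,A)$ for each nonempty $A\subseteq G$ and each $\kappa$ of arity $|A|+1$. A number $n>\max G$ \emph{fulfills} the task if it has type $t$ and $y(\kappa(A\cup\{n\}))=\eta(\kappa,A)$ for all these pairs. Coloring each vertex $\kappa(A)$ at step $\max A$, we define $y$ so that every task is fulfilled infinitely often.

Let $Y\colon\omega\to k$. We must find a $Y$-monochromatic $F$ such that $y$ is proper for $H_F$. Say that $i<k$ \emph{serves} the type $t$ if there is an $s$ such that every task of type $t$ with $G\subseteq[s,\infty)$ is fulfilled by infinitely many $n$ with $Y(n)=i$. Every type is served by some color. Otherwise, choose for each $i$ a task of that type that is fulfilled only finitely often in color $i$, with the sets $G$ pairwise disjoint. A task that combines them would be fulfilled only finitely often.

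Label each type by a color that serves it. The types are the leaves of the full $(k+1)$-ary tree of height $D$, and there are only $k$ labels. By induction on the height and the pigeonhole principle, there is a binary subtree of height $D$ whose leaves all have the same label $i$. Choose leaves $t_1,\dots,t_m$ by independent random walks on this subtree. Any $s$ distinct entries of these tuples take a given color with probability at most $2^{-s}$. By \eqref{eq:light}, we can fix $t_1,\dots,t_m$ so that the edges of arity $1$ in $H_F$ are properly colored whenever the elements of $F$ have these types, in order.

Finally, choose $n_1<\dots<n_m$ successively, all of $Y$-color $i$ and above the bounds $s$ for these types. We let $n_p$ fulfill a task with type $t_p$ and $G=\{n_1,\dots,n_{p-1}\}$ that gives the color $\chi(j)$ to each vertex $v_j$ with $|I_j|\ge2$ and $\max I_j=p$. These vertices are distinct, so the prescriptions are consistent. Then $F=\{n_1,\dots,n_m\}$ is as required.
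\end{proof}

\subsection{Proof of Theorem~\ref{thm:colors}}

Define recursively
\[
N_j=\max_{1\le m\le j}N\Bigl(m,\ j\sum_{i<j}M_i\Bigr),\qquad M_j=5(j+1)^2\,2^{N_j+j},
\]
with $N_0=0$. The sequence $N_j$ is nondecreasing. Let $V$ consist of $\omega$ together with countably many auxiliary vertices, which are needed only for compactness. A \emph{system of width $w$} is a sequence $\cE=(\cE_j)$, where level $\cE_j$ consists of at most $w$ subsets of $V$ of size $M_j$.

For a finite partial $(k+1)$-coloring $x$ of $V$, let $[x,\cE]$ be the set of restrictions to $\omega$ of the $(k+1)$-colorings of $V$ that extend $x$ and are proper for $\cE$. Let $\pP$ consist of the nonempty sets $[x,\cE]$ with $\cE$ of finite width. These sets are closed. The family is closed under nonempty intersections, because auxiliary vertices can be renamed apart.

We will repeatedly use the following observation.
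\begin{itemize}
\item[(G)] Let $\cE$ have width $w$, and let $x$ take two values on every edge of level less than $j_1$. If $|\operatorname{dom}x|+2w(j+1)\le M_j$ for all $j\ge j_1$, then $[x,\cE]\ne\emptyset$.
\end{itemize}
Indeed, when the remaining edges are treated in order of level, each still has two uncolored vertices, to which we give different colors.

Given an oracle $A$, let the only edge at level $j$ be the first $M_j$ elements enumerated into $W_j^A$, if there are that many. By (G), this system defines a member of $\pP$, and all its elements are effectively immune relative to $A$ via $j\mapsto M_j$. By Lemma~\ref{lem:ei}, it remains to verify the hypothesis of Lemma~\ref{lem:forcing} for each $R=\EI(k,g)$.

Let $P=[x_0,\cE]\in\pP$, with $\cE$ of width $w\ge1$, and fix a proper coloring of $V$ extending $x_0$. Let $x$ be its restriction to $\operatorname{dom}x_0$ and to two differently colored vertices from each edge of level less than $j_0$. For $j_0$ large,
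\[
|\operatorname{dom}x|+2w(j+1)\le M_j/2\ \ (j\ge j_0),\qquad 2w(k+1)\sum_{j\ge j_0}2^{-M_j/6}<1.
\]
Delete the edges of $\cE$ below level $j_0$, and let $P'=[x,\cE]\subseteq P$. Let $\cT$ consist of the sets $[x,\cF]$, where $\cF$ has width $w$ and no edges below level $j_0$. They are nonempty by (G).

We check that $\cT$ is effectively compact. Regard the edges and their vertices as listed in some order. By (G), from $n$ we can compute a $j(n)$, increasing in $n$, such that whether a string of length $n$ extends to a member of $[x,\cF]$ depends only on the levels of $\cF$ below $j(n)$. It then depends only on the isomorphism type of these levels over $\{0,\dots,n-1\}\cup\operatorname{dom}x$. There are finitely many such types, and we can list them. So we can compute which finite trees are truncations of trees of members of $\cT$. If all truncations of a tree occur in this way, K\"onig's lemma gives a coherent sequence of types. A single system realizes this sequence, with new auxiliary vertices in the places never identified with an element of $\omega\cup\operatorname{dom}x$. Hence the tree represents a member of $\cT$.

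Now let $d$ and $Z\mapsto T_Z$ be given. As in Corollary~\ref{cor:ap}, there are an $m$ and oracles $Z_F$, for $|F|=m$, such that no member of $R_d^{Z_F}$ is constant on $F$. Write $T_{Z_F}=[x,\cF^F]$, and choose $j_1>\max(j_0,m,2w,|\operatorname{dom}x|)$. Let $H_F$ consist of the sets $E\setminus\operatorname{dom}x$, where $E$ is an edge of $\cE$ or $\cF^F$ of level less than $j_1$. This hypergraph is light and has at most $j_1\sum_{i<j_1}M_i$ vertices.

Put $N=N_{j_1}$. Lemma~\ref{lem:ramsey} gives a family $\cG$ of at most $2^N$ sets $F$ that has no proper $k$-coloring, and a $(k+1)$-coloring $y$ that is proper for every $H_F$ with $F\in\cG$. The first property implies $\bigcap_{F\in\cG}R_d^{Z_F}=\emptyset$.

The union of $\cE$ and the $\cF^F$, $F\in\cG$, has width at most $j_12^N$. Extend $x$ by two differently colored vertices, according to $y$, from each of its edges below level $j_1$. For $j\ge j_1$,
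\[
j_1+2j_1^22^N+2j_12^N(j+1)\le5(j+1)^22^N\le M_j.
\]
So (G) gives $P'\cap\bigcap_{F\in\cG}T_{Z_F}\ne\emptyset$, as required.\qed

\section{Shift-complex sequences}\label{sec:shift}

Let $\LUA_{\mathrm{slow}}$ be the union of the classes $\LUA(p)^\emptyset$ with $\sum_n1/p(n)=\infty$. Each of its elements computes a member of a deep class, and each shift-complex sequence belongs to a deep class \cite{BP,Jan}. Jananthan \cite{Jan} showed that an element of $\LUA_{\mathrm{slow}}$ need not compute a shift-complex sequence. He left open whether $\LUA_{\mathrm{slow}}$ is Muchnik equivalent to the union of all deep classes.

\begin{theorem}\label{thm:shift}
Let $0<\delta<1$ and $\gamma>0$ be rational.
\begin{enumerate}
\item If $\gamma>(1-\delta)/\delta$, then every $\delta$-shift-complex sequence computes a member of $\LUA(p)^\emptyset$, where $p(n)=\max(2,\lceil n^\gamma\rceil)$.
\item If $\gamma<(1-\delta)/\delta$, then some $\delta$-shift-complex sequence computes no member of $\LUA(p)^\emptyset$ for any order function $p$ with $p(n)\le n^\gamma$ infinitely often.
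\end{enumerate}
\end{theorem}

If $\sum_n1/p(n)=\infty$ and $\gamma>1$, then $p(n)\le n^\gamma$ infinitely often. So we have:

\begin{corollary}
For $\delta>1/2$, every $\delta$-shift-complex sequence computes a member of $\LUA_{\mathrm{slow}}$. For $\delta<1/2$, some $\delta$-shift-complex sequence does not. In particular, the union of the deep $\Pi^0_1$ classes is strictly Muchnik below $\LUA_{\mathrm{slow}}$.
\end{corollary}

We do not know what happens at $\delta=1/2$.

\subsection{Proof of Theorem~\ref{thm:shift}(1)}

Let $X$ be $\delta$-shift-complex. If $X\ge_T\emptyset'$, the conclusion is clear. Otherwise, by Theorem~\ref{thm:basis}, $X\in\SC(\delta)^Z$ for some $Z$ of PA degree. Fix a rational $0<\varepsilon<\delta/3$ with $(1-\delta+3\varepsilon)/(\delta-3\varepsilon)<\gamma$.

We first compare subwords at two scales, in the spirit of \cite{Rum}. Let $\Lambda_L$ be the set of subwords of $X$ of length $L$, and let $\eta=\inf_L(\log_2|\Lambda_L|)/L$. Choose $b$ with $|\Lambda_b|\le2^{(\eta+\varepsilon)b}$. From now on $L$ is a large multiple of $b$. Let $V_L$ be the set of concatenations of $L/b$ words from $\Lambda_b$. These sets are uniformly recursive, and $\Lambda_L$ has density at least $2^{-\varepsilon L}$ in $V_L$. By enumerating subwords, $X$ computes a set $A_L\subseteq\Lambda_L$ of at least that density. Put
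\[
n_L=\lceil2^{(\delta-3\varepsilon)L}\rceil,\qquad s=\lceil2^{(\delta-\varepsilon)L}\rceil,\qquad t=\lceil2^{(1-\delta+3\varepsilon)L}\rceil.
\]
A \emph{table} is a sequence of $n_L$ numbers less than $2^L$.

\begin{claim}
For large $L$, we can effectively assign to each table $z$ a set $D(z)\subseteq V_L$ of size at most $s$, so that every subset of $V_L$ of density at least $2^{-\varepsilon L}$ is disjoint from $D(z)$ for fewer than $t$ tables $z$.
\end{claim}
\begin{proof}
Form each $D(z)$ from $s$ independent uniform samples. A union bound over subsets of $V_L$ and sets of $t$ tables bounds the probability of failure by
\[
2^{2^L}\cdot2^{Ln_Lt}\cdot\exp(-2^{-\varepsilon L}st).
\]
This tends to $0$, since $2^{-\varepsilon L}st\ge2^{(1+\varepsilon)L}$ and $2^{-\varepsilon L}s/(Ln_L)\to\infty$. A suitable assignment can then be found by exhaustive search.
\end{proof}

Having PA degree, $Z$ computes tables $z_L$ such that $z_L(i)=\theta^\emptyset(i)$ whenever $i<n_L$ and $\theta^\emptyset(i)$ is defined and less than $2^L$. Every $w\in D(z_L)$ has $K^Z(w)\le(\delta-\varepsilon)L+O(\log L)$, so for large $L$ it is not a subword of $X$. Thus $z_L$ belongs to
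\[
S_L=\{z:D(z)\cap A_L=\emptyset\}.
\]
This list has fewer than $t$ elements, and is computable from $X$ alone.

Given a large $i$, take the least multiple $L$ of $b$ with $n_L>i$. Let $f(i)$ be the least number that differs from $z(i)$ for all $z\in S_L$. Then $f(i)<t\le2^L$, and so $f(i)\ne\theta^\emptyset(i)$. By the minimality of $L$, we have $t=O(i^{(1-\delta+3\varepsilon)/(\delta-3\varepsilon)})=o(i^\gamma)$. After finitely many values are fixed, $f\in\LUA(p)^\emptyset$.\qed

\subsection{Proof of Theorem~\ref{thm:shift}(2)}

Choose rationals $\alpha>\gamma$ and $\delta_1>\delta$ with $\delta+\alpha\delta_1<1$. We work in the space of sequences $X=(X_j)$, where $X_j$ is a set of at most $2^{\alpha j}$ binary strings of length $2^j$. For a point $A$ of this space with $\sup_j|A_j|<\infty$, let
\[
[A,j_0]=\{X:X_j=A_j\text{ for }j<j_0,\text{ and }X_j\supseteq A_j\text{ for }j\ge j_0\}.
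\]
These sets form a family $\pP$ as in Lemma~\ref{lem:forcing}.

There are at most $2^{\delta j/\delta_1+1}$ words $w$ with $|w|\le j/\delta_1$ and $K(w)<\delta|w|$. For large $j$, the list of these words is coded by a single string of length $2^j$. Let $A^*_j$ consist of this string, and let $A^*_j=\emptyset$ for the remaining $j$.

Every $X\in[A^*,0]$ computes a $\delta$-shift-complex sequence. Given $L$, decode the members of $X_{\lceil\delta_1L\rceil}$ as lists, and discard any list with more than $2^{\delta L+1}$ words of length $L$. The other lists together contain $O(2^{(\delta+\alpha\delta_1)L})$ words of length $L$. For large $L$, these include all those with $K(w)<\delta L$. Now apply Lemma~\ref{lem:words}.

It remains to verify the hypothesis of Lemma~\ref{lem:forcing} for $R=\LUA(p)$, where $p(n)\le n^\gamma$ infinitely often. Let $P=[A,j']$, with $|A_j|\le w$ for all $j$ and $w\ge1$. Choose $r$ with $\gamma(1/\alpha+1/r)<1$, and $j_0\ge j'$ with $2^{\alpha j_0}\ge(r+1)w$. Let $P'=[A,j_0]$. Let $\cT$ consist of the sets $[B,j_0]$ such that $B$ agrees with $A$ below $j_0$ and $|B_j|\le w$ for all $j$. This family is effectively compact, since the first $n$ levels of the tree of $[B,j_0]$ are computed from $B_0,\dots,B_{n-1}$.

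Let $d$ and $Z\mapsto T_Z$ be given. For each finite sequence $z$ of numbers, choose an oracle $Z_z$ from which one fixed functional reads off $z$. By the definition of $\LUA(p)$, there are $a\ge1$ and $b$, independent of $z$, such that every $f\in R_d^{Z_z}$ satisfies $f(ai+b)\ne z(i)$ for all $i<|z|$. By the assumption on $p$, there are arbitrarily large $n$, and numbers $q=O(n^\gamma)$, with $p(ai+b)\le q$ for all $i<n$. A \emph{table} is now a sequence of $n$ numbers less than $q$. If a set of tables takes all $q$ values at some coordinate, then the corresponding oracles have no common solution in $R_d$.

Let $j_1\ge j_0$ be least with $2^{\alpha j_1}\ge(q+1)w$. If $T_{Z_z}=[B,j_0]$, call $(B_j)_{j_0\le j<j_1}$ the \emph{head} of $z$. There are $2^{O(2^{j_1})}=2^{O(q^{1/\alpha})}$ heads. For any set of at most $q$ tables with at most $r$ distinct heads, the sets $T_{Z_z}$ have a common element in $P'$. Indeed, the union of the corresponding $B_j$ with $A_j$ has size at most $(r+1)w$ for $j_0\le j<j_1$, and at most $(q+1)w$ for $j\ge j_1$. So it suffices to find such a set of tables that takes all $q$ values at some coordinate.

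Suppose there is none. Say that a head \emph{omits} $(i,v)$ if no table with that head has value $v$ at $i$. For each $i$, any $r$ heads omit a common pair $(i,v)$ with $v<q$. Let $S$ be a nonempty set of heads, and let $\lambda_v$ be the fraction of $S$ that omits $(i,v)$. Sampling $r$ heads independently from $S$ shows that $\sum_{v<q}\lambda_v^r\ge1$. Hence some $\lambda_v$ is at least $q^{-1/r}$.

Starting with all heads, choose $z(0),\dots,z(n-1)$ successively, so that $(i,z(i))$ is omitted by at least this fraction of the remaining heads, and remove those heads. The number left at the end is at most
\[
2^{O(q^{1/\alpha})}\exp(-nq^{-1/r}).
\]
For large $n$ this is less than $1$, since $q^{1/\alpha+1/r}=o(n)$. But the head of the table $z$ itself is never removed. This contradiction completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BKK} A.~A. Beros, M.~Khan, and B.~Kjos-Hanssen, \emph{Effective bi-immunity and randomness}, arXiv:1610.08615.

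\bibitem{BP} L.~Bienvenu and C.~P. Porter, \emph{Deep $\Pi^0_1$ classes}, Bull. Symb. Log. 22 (2016).

\bibitem{CH} D.~Cenzer and P.~G. Hinman, \emph{Degrees of difficulty of generalized r.e. separating classes}, Arch. Math. Logic 46 (2008).

\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{ER} P.~Erd\H os and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. 25 (1950).

\bibitem{FN} J.~N.~Y. Franklin and K.~M. Ng, \emph{Difference randomness}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{GR} R.~L. Graham and B.~L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971).

\bibitem{GM} N.~Greenberg and J.~S. Miller, \emph{Diagonally non-recursive functions and effective Hausdorff dimension}, Bull. Lond. Math. Soc. 43 (2011).

\bibitem{GMN} N.~Greenberg, J.~S. Miller, and A.~Nies, \emph{Highness properties close to PA-completeness}, arXiv:1912.03016.

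\bibitem{HHSY} K.~Higuchi, W.~M.~P. Hudelson, S.~G. Simpson, and K.~Yokoyama, \emph{Propagation of partial randomness}, Ann. Pure Appl. Logic 165 (2014).

\bibitem{Jan} H.~Jananthan, \emph{Complexity and Avoidance}, Ph.D. thesis, Vanderbilt University, 2021, arXiv:2204.11289.

\bibitem{Joc} C.~G. Jockusch, Jr., \emph{Degrees of functions with no fixed points}, Logic, Methodology and Philosophy of Science VIII, North-Holland, 1989.

\bibitem{Khan} M.~Khan, \emph{Shift-complex sequences}, Bull. Symb. Log. 19 (2013).

\bibitem{KM} M.~Khan and J.~S. Miller, \emph{Forcing with bushy trees}, Bull. Symb. Log. 23 (2017).

\bibitem{KiM} T.~Kihara and A.~Montalb\'an, \emph{The uniform Martin's conjecture for many-one degrees}, arXiv:1608.05065.

\bibitem{Liu15} L.~Liu, \emph{Cone avoiding closed sets}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Liu} L.~Liu, \emph{Coding power of diagonally non computable functions}, arXiv:2612.10667.

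\bibitem{Mar} D.~A. Martin, \emph{Completeness, the recursion theorem, and effectively simple sets}, Proc. Amer. Math. Soc. 17 (1966).

\bibitem{Mil} J.~S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Rum} A.~Yu. Rumyantsev, \emph{Everywhere complex sequences and the probabilistic method}, STACS 2011.

\bibitem{Sim} S.~G. Simpson, \emph{Turing degrees and Muchnik degrees of recursively bounded DNR functions}, Computability and Complexity, Springer, 2017.

\bibitem{Sol} S.~Solecki, \emph{Filters and sequences}, Fund. Math. 163 (2000).

\bibitem{Ste} F.~Stephan, \emph{Martin-L\"of random and PA-complete sets}, Logic Colloquium '02, Lecture Notes in Logic 27, 2006.

\end{thebibliography}

\end{document}
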